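\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{result}{Result}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\bf Sharp Limit on the Collision Energy near Charged MSW Black Hole in 2+1 Dimensions with Full Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Test particles have been reported to collide with infinite center-of-mass energy (CME) near the charged Mandal-Sengupta-Wadia (MSW) black hole. We study thin rings of particles in the full nonlinear Einstein-Maxwell-dilaton theory. If a collision is visible from outside and its CME exceeds the injected energy, the CME is bounded explicitly by the growth of the horizon. For two rings of string-frame dust sent from afar, we find the optimal bound in closed form and construct exact solutions which approach it. It is the exact supremum outside a narrow window around extremality, and is sharp to leading order inside that window. For Einstein-frame particles and photons with angular momentum, we prove a corresponding upper bound which includes dilaton radiation. The sharp bound also holds for spherical shells around a Reissner-Nordstr\"om black hole, where it extends the limit found by Kimura, Nakao and Tagoshi for one family of collisions to all charges and energies.
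\end{abstract}

\section{Introduction:}

Ba\~nados, Silk and West (BSW) \cite{BSW} showed that two test particles can collide with arbitrarily large CME near an extremal Kerr black hole. Berti et al. \cite{Berti} and Jacobson and Sotiriou \cite{JS} discussed the physical limitations of this process. Zaslavskii \cite{Zas} found its analogue for static charged black holes, in which the charge of one particle is tuned. Schnittman \cite{Schnittman} drew attention to collisions in which the tuned particle has first been reflected near the horizon.

Much less is known when the particles gravitate. Kimura, Nakao and Tagoshi \cite{KNT} treated two spherical shells around a Reissner-Nordstr\"om black hole of mass $M$. Their shells have equal rest masses $\mu$ and equal energies, both are ingoing, the outer one is neutral, and the region between them is exactly extremal. For this family the visible CME is at most of order $M^{1/4}\mu^{3/4}$. Hod \cite{Hod} obtained the same scaling for Kerr by assuming a hoop conjecture. Nakao et al. \cite{NKPJ} studied collisions with a bouncing overcharged shell when there is no black hole. Nakao, Okawa and Maeda \cite{NOM} used the monotonicity of the Misner-Sharp mass to bound the energy extracted in a shell collision. In these shell calculations the fields between the shells do not radiate.

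In 2+1 dimensions, Ogasawara and Tsukamoto \cite{OT} bounded the CME of rear-end collisions of corotating shells in the BTZ space-time. The charged version of the MSW black hole \cite{MSW} was given by Chan and Mann \cite{CM}. For this black hole, Fernando \cite{Fernando} found a divergent CME when one test particle has a critical charge. Saha and Debnath \cite{SD} considered neutral test particles and photons. They reported a finite CME in the non-extremal case, and an infinite one in the extremal case when an angular momentum diverges.

Our aim is to find what replaces this alternative when all backreaction is kept. Let the black hole have mass and charge $M,Q$, and let the whole system have $M',Q'$. In the units of section 2 the growth of the horizon is
\[
\delta=M'+\sqrt{M'^2-Q'^2}-M-\sqrt{M^2-Q^2}.
\]
Take two rings of string-frame dust with rest masses $m_1,m_2$, the inner one being sent from afar with energy $E_1$. We show that every visible collision with $E_{CM}>M'-M$ obeys
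\begin{equation}\label{main}
E_{CM}^2<a\delta\Big(1+\frac{m_2^2}{a\delta-m_1^2}\Big),\qquad a=E_1+\sqrt{E_1^2-m_1^2},
\end{equation}
and that this is optimal. No parameter is assumed small or tuned.

In section 2 we reduce the field equations, and in section 3 we derive an identity for the motion of a ring. In section 4 we bound the CME of any number of rings, prove (\ref{main}), and construct solutions which approach it. Section 5 treats the particles and photons of \cite{Fernando,SD}, which emit dilaton waves. Section 6 gives the four-dimensional version, and section 7 our conclusions.

\section{Charged MSW black hole and its field equations:}

The action is \cite{CM}
\begin{equation}
I=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\,\Big[R-4(\nabla\phi)^2-e^{-4\phi}F^2+2\Lambda e^{4\phi}\Big],
\end{equation}
and we choose the unit of length so that $2\Lambda=1$. The charged MSW solution is
\begin{equation}\label{msw}
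ds^2=-H dt^2+\frac{dr^2}{H}+\beta r\,d\theta^2,\quad H=8\Lambda\beta r-2m_0\sqrt r+8Q_0^2,\quad e^{4\phi}=\frac{\beta}{r}.
\end{equation}

We consider all fields invariant under rotations and reflections of $\theta$. Write the string metric as
\[
e^{4\phi}ds^2=h_{ab}dx^adx^b+\beta^2e^{2\sigma}d\theta^2 .
\]
The Einstein-frame radius of a circle is $\rho=\beta e^{\sigma-2\phi}$. With $x=\rho/4G$ and $y=\ln x$, the action becomes
\begin{equation}\label{red}
I=\frac12\int d^2x\sqrt{-h}\;x\Big[R_h+(\nabla y)^2-(\nabla\sigma)^2-F^2+1\Big].
\end{equation}
From now on lengths and energies are measured with $h$. The field $\sigma$ describes the dilaton waves.

Maxwell's equations give $F^2=-\cQ^2/x^2$, where the enclosed charge $\cQ$ is constant away from charged matter. Define the quasi-local mass $\cM$ by
\begin{equation}\label{Delta}
\Delta\equiv(\nabla x)^2=x^2-2\cM x+\cQ^2,\qquad f\equiv\Delta/x^2 .
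\end{equation}
Varying $h$ gives
\[
x\,(h_{ab}\Box y-\nabla_a\nabla_b y)+\tfrac12h_{ab}\,x\,(f-1+\cQ^2/x^2)=T_{ab},
\]
where $T_{ab}$ is the matter stress tensor plus $x[\nabla_a\sigma\nabla_b\sigma-\frac12h_{ab}(\nabla\sigma)^2]$. Eliminating $\Box y$ by the trace, we get
\begin{equation}\label{hess}
x\nabla_a\nabla_b y=(\cM-\cQ^2/x)\,h_{ab}-(T_{ab}-h_{ab}T^c{}_c).
\end{equation}
Where $\cQ$ is constant, differentiating (\ref{Delta}) then gives
\begin{equation}\label{dM}
\nabla_a\cM=(T_{ab}-h_{ab}T^c{}_c)\nabla^b y .
\end{equation}

After rescaling $t$, the solution (\ref{msw}) has $\sigma=0$ and $h=-fdt^2+dy^2/f$, which is the charged black hole of \cite{MNY}. Its mass and charge are $M=m_0/(16G\sqrt\beta)$ and $Q=Q_0/(2\sqrt2\,G)$. For $M\ge|Q|$ the horizons are at
\begin{equation}
x_\pm=M\pm s,\qquad s=\sqrt{M^2-Q^2},
\end{equation}
and the entropy is $2\pi x_+$.

\subsection{Visible events:}

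We give initial data on a spacelike curve $\Sigma$. On its inner part the data are those of the static black hole $(M,Q)$ in $x>x_+$. At its outer end $\cM$ and $\cQ$ tend to the total mass $M'$ and charge $Q'$. We set
\begin{equation}
x'_\pm=M'\pm\sqrt{\max(M'^2-Q'^2,0)},\qquad \delta=x'_+-x_+ .
\end{equation}
This definition also allows an overcharged system. For $|Q'|\le M'$, $2\pi\delta$ is the entropy that the black hole would gain by absorbing everything. Matter is assumed to obey the dominant energy condition.

Write $h=-\Omega^2du\,dv$, with $u$ constant on outgoing rays. The \emph{exterior region} is the set where $\partial_ux<0<\partial_vx$. We call an event $P$ in the future development of $\Sigma$ \emph{visible} if $\Sigma$, and the causal past of $P$ down to $\Sigma$, lie in the exterior region. One-sided limits at the rings and at $P$ are included.

This is the usual condition for lying outside the horizon. By (\ref{hess}), $y$ is concave along affinely parametrized radial light rays. Hence $\partial_vx>0$ on every outgoing ray that reaches $x=\infty$, and $\partial_ux<0$ persists to the future if it holds on $\Sigma$.

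In the exterior region, let $N$ be the future timelike vector orthogonal to $\nabla x$ with $N\cdot N=-\Delta$. It is a rescaled Kodama vector \cite{Kodama}. Let $X$ be an outward spacelike or null vector, and let $*X$ be its future causal dual. Equation (\ref{dM}) reads
\[
X\cdot\nabla\cM=T(*X,N)/x\ge0 .
\]
So \emph{$\cM$ does not decrease outward where $\cQ$ is constant}. This is the analogue of a well known property of spherical symmetry \cite{Hayward,Dafermos}.

For $Z$ in the causal past of $P$, we apply this to the following outward curve $\Gamma_Z$. It runs along $\Sigma$ from the black hole and rises to $Z$ along an outgoing ray. It then returns to $\Sigma$ along the ingoing ray through $Z$, and follows $\Sigma$ to its outer end. Since $x$ increases along $\Gamma_Z$, we have $x(Z)>x_+$.

\section{Motion of self-gravitating rings:}

A ring is a circle of identical particles, with equal numbers rotating in each sense. In (\ref{red}) it acts as a charged point particle with mass term $-\int m(x,\sigma)\,d\tau$. We consider two types.
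\begin{itemize}
\item \emph{Type S}: radially moving dust, minimally coupled to the string metric. Here $m$ is constant.
\item \emph{Type E}: particles minimally coupled to the Einstein metric, as in \cite{Fernando,SD}. Let $\mu$ be the total rest mass and $L$ the sum of the absolute angular momenta. Then $m=e^{-\sigma}\sqrt{\mu^2\rho^2+L^2}/\beta$. Photons have $\mu=0$.
\end{itemize}
In both cases $m_x\equiv\partial m/\partial x\ge0$.

\subsection{Junction conditions:}

As usual \cite{Israel}, the fields $h,x,\sigma$ are continuous and piecewise smooth, and $\nabla x$ jumps only at the rings. Let $U$ be the velocity of a ring, $n$ its outward normal, and $A=n\cdot\nabla_UU$. Square brackets denote the outer minus the inner value, and $\langle\ \rangle$ denotes the mean.

The equations for $\sigma$ and $x$ are $\nabla\cdot(x\nabla\sigma)=m_\sigma\delta_{\rm ring}$ and $\frac12R_h-\Box y+(\text{bounded terms})=m_x\delta_{\rm ring}$, where $R_h$ contains $-2[A]\delta_{\rm ring}$. Their singular parts, the singular part of (\ref{hess}), and the force law give
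\begin{equation}\label{junc}
[\partial_nx]=-m,\quad[\partial_n\sigma]=\frac{m_\sigma}{x},\quad[A]=\frac mx-m_x,\quad m\langle A\rangle=\frac{[\cQ^2]}{2x}-\langle\partial_nm\rangle .
\end{equation}
Since $N=(\partial_nx)U-\dot x\,n$, the first condition says
\begin{equation}\label{jump}
N_{\rm in}-N_{\rm out}=p,\qquad p=mU .
\end{equation}
The same equation holds, with $p$ null, for a ring of radial photons. Related local descriptions of shell collisions appear in \cite{LMW}.

In an orthonormal frame whose space axis points outward, put $V^\pm=V^0\pm V^1$. A boost multiplies $V^\pm$ by reciprocal factors, and $-V\cdot V=V^+V^-$. With $\ell_\pm=U\pm n$ acting on the inner side, define the invariants
\begin{equation}
\alpha=p^+N_{\rm in}^-=m\,\ell_+x,\qquad \alpha'=p^-N_{\rm in}^+=-m\,\ell_-x .
\end{equation}
The energy of the ring is $E=[\cM]$. Equations (\ref{Delta}) and (\ref{jump}) give
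\begin{equation}\label{alg}
\alpha\alpha'=m^2\Delta_{\rm in},\qquad\alpha-\alpha'=2m\dot x,\qquad \alpha+\alpha'=2Ex+m^2-[\cQ^2].
\end{equation}
In the exterior region $N^\pm_{\rm out}>0$. Therefore $\alpha'>m^2$ and $\Delta_{\rm in}>\Delta_{\rm out}$, and the latter means
\begin{equation}\label{Epos}
E>[\cQ^2]/2x .
\end{equation}
In particular, $\cM$ also increases across a neutral ring.

\subsection{A Riccati identity for the inner ring:}

Let a ring with $m>0$ start at an event $O\in\Sigma$, and let the data inside it be those of the static black hole. On its inner side $\cQ=Q$, $\cM\ge M$, and the only source in (\ref{hess}) is $\sigma$. We evaluate everything on that side and study
\begin{equation}
w=\frac{\alpha}{x-x_+}.
\end{equation}
From (\ref{junc}), and from (\ref{hess}) with $\nabla_U\ell_+=A\ell_+$, we have
\[
mA=\frac{[\cQ^2]-m^2-m_\sigma^2}{2x}+mm_x-\partial_nm,
\]
\[
\frac{d}{d\tau}(\ell_+y)=A\,\ell_+y-\frac{\cM-Q^2/x}{x}-\frac12(\ell_+\sigma)^2 .
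\]
Insert these in the derivative of $\alpha=mx\,\ell_+y$, and remove $[\cQ^2]$ and $\dot x$ by (\ref{alg}). This gives
\[
\frac{m\dot\alpha}{\alpha}=E+\ell_-m+mm_x-\frac{m_\sigma^2}{2x}-\frac{m^2}{\alpha}\Big(x-\cM+\frac x2(\ell_+\sigma)^2\Big).
\]
Now subtract $m\dot x/(x-x_+)=(\alpha-m^2\Delta/\alpha)/(2(x-x_+))$, using $\Delta=(x-x_+)(x-x_-)-2x(\cM-M)$. We obtain the exact identity
\begin{align}\label{ricc}
\frac{m\dot w}{w}={}&E-\frac w2-\frac{m^2}{2w}+m_\sigma\ell_-\sigma-\frac{m^2x}{2\alpha}(\ell_+\sigma)^2\nonumber\\
&-\frac{m_\sigma^2}{2x}-\frac{m_x(\alpha'-m^2)}{m}-\frac{m^2x_+(\cM-M)}{\alpha\,(x-x_+)} .
\end{align}
All three terms of the second line are non-positive.

Suppose the ring is of type S with mass $m_1$. Let $E_1\ge m_1$ be an upper bound for $E$ along its path. Without radiation $E$ is constant, and for an unbound ring we take $E_1=E$. Put
\begin{equation}
k=\sqrt{E_1^2-m_1^2},\qquad a=E_1+k .
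\end{equation}
Then (\ref{ricc}) gives
\begin{equation}\label{riccS}
2m_1\dot w\le-(w-a)(w-m_1^2/a),
\end{equation}
with equality when there is no radiation. Hence \emph{if $w\le a$ at $O$, then $w\le a$ at all later times}, whatever the charge of the ring and whether or not it bounces.

We say that the ring is \emph{sent from afar} if $w(O)\le a$. By (\ref{alg}),
\begin{equation}\label{inward}
\dot x\le0\quad\Longrightarrow\quad w\le m\sqrt{\frac{x-x_-}{x-x_+}} .
\end{equation}
So every inward launch qualifies if the black hole is extremal. For any black hole, an inward launch from a large enough radius qualifies if $E_1>m_1$. A ring that has fallen from infinity without radiation also qualifies, because a solution of the Riccati equation with $w>a$ blows up at a finite proper time in the past.

\section{CME for ring collision near the horizon of MSW black hole in 2+1 dimensions:}

Let rings with momenta $p_i$ meet at a visible event $P$ of radius $x$. Their CME is given by
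\begin{equation}
E_{CM}^2=\cP^+\cP^-,\qquad \cP=\sum_ip_i .
\end{equation}
If two rings contain $\nu$ particles each, the CME of any pair of their particles is at most $E_{CM}/\nu$. Indeed, the total tangential momentum of the pair only lowers its invariant mass.

\subsection{Any number of rings:}

Assume only that the rings meeting at $P$ carry all the charge outside the black hole. Dilaton waves and other neutral matter may be present. The curve $\Gamma_P$ crosses these rings only at $P$. So $\cM\ge M$ on the inner side of $P$ and $\cM\le M'$ on the outer side, which gives
\begin{equation}\label{sides}
\Delta_{\rm in}\le(x-x_+)(x-x_-),\qquad\Delta_{\rm out}\ge(x-x'_+)(x-x'_-).
\end{equation}
Adding (\ref{jump}) over the rings gives $N_{\rm out}=N_{\rm in}-\cP$. We fix the frame at $P$ by
\begin{equation}\label{frame}
N_{\rm in}^-=x-x_+,\qquad\text{so that}\qquad N_{\rm in}^+\le x-x_- .
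\end{equation}
Consider the polynomial
\[
\Pi(\zeta)=(\zeta-x_+-\cP^-)(\zeta-x_--\cP^+).
\]
At $\zeta=x$ its factors are at least $N^-_{\rm out}$ and $N^+_{\rm out}$. Thus both are positive, and $\Pi(x)\ge(x-x'_+)(x-x'_-)$.

The difference $\Pi(\zeta)-(\zeta-x'_+)(\zeta-x'_-)$ is linear in $\zeta$, with slope
\[
2(M'-M)-\cP^+-\cP^-\le2(M'-M-E_{CM}).
\]
Suppose $E_{CM}>M'-M$, so that the slope is negative. If $x>x'_+$, then $\Pi>0$ on $[x'_+,x]$, so neither factor changes sign there. If $x\le x'_+$, both factors increase from $x$ to $x'_+$. In either case both are positive at $\zeta=x'_+$, that is,
\begin{equation}\label{key}
\cP^-<\delta,\qquad \cP^+<\delta+2s .
\end{equation}
We have proved the following.

\begin{result}\label{r1}
Let any number of rings, carrying all the charge outside the black hole, collide at a visible event. Then either $E_{CM}\le M'-M$, or $\delta>0$ and
\begin{equation}\label{gen}
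E_{CM}^2<\delta\,(\delta+2s).
\end{equation}
\end{result}

For $|Q'|\le M'$ and $\delta>0$, the right side of (\ref{gen}) can be approached. Take $x$ just above $x'_+$, static fields on both sides, and $N_{\rm out}$ parallel to $N_{\rm in}$. Split their difference into two timelike momenta, and follow the resulting type S rings backward for a short time. As $x\to x'_+$ we get $E_{CM}^2\to\Delta_{\rm in}=\delta(\delta+2s)$. These rings are prepared close to the horizon. Rings sent from afar obey a further bound.

\subsection{Two rings with different masses:}

From now on the only sources are two rings and the field $\sigma$, and the data inside the inner ring are static. We label the inner ring 1 and the outer ring 2. With $z=p_1^+p_2^-$,
\begin{equation}\label{Fz}
E_{CM}^2=\Phi(z)\equiv m_1^2+m_2^2+z+\frac{m_1^2m_2^2}{z}.
\end{equation}
The rings approach each other, so $p_1^+p_2^-\ge p_1^-p_2^+$, that is, $z\ge m_1m_2$. The function $\Phi$ increases in this range.

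In the frame (\ref{frame}) we have $p_1^+=w$, and so $z+m_1^2=w\,\cP^-$. By (\ref{key}),
\begin{equation}\label{zw}
E_{CM}>M'-M\quad\Longrightarrow\quad z<w\delta-m_1^2 .
\end{equation}
Since $\Phi(a\delta-m_1^2)$ is the right side of (\ref{main}), the bound $w\le a$ gives our main inequality.

\begin{result}\label{r2}
Let the inner ring be of type S and sent from afar. Let the outer ring be of either type, with mass $m_2\ge0$ at the collision. For arbitrary charges and arbitrary dilaton radiation, every visible collision satisfies either $E_{CM}\le M'-M$ or the inequality (\ref{main}).
\end{result}

For a collision with radial photons, (\ref{main}) reduces to $E_{CM}^2<a\delta$.

\subsection{Exact solutions which approach the bound:}

Rings of type S do not source $\sigma$. So static solutions with $\sigma=0$, glued along curves on which $[\partial_nx]=-m$, solve all the field equations. To check the rest of (\ref{junc}), note that (\ref{hess}) gives, on each side,
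\[
\frac{d}{d\tau}(\partial_ny)=A\dot y,\qquad \ddot y=A\,\partial_ny-\frac{\cM-\cQ^2/x}{x}.
\]
The jump of the first relation gives $[A]=m/x$, and the jump of the second gives the force law.

Fix $M$, $Q$, $E_1>m_1>0$ and $E_2\ge m_2>0$. Put $M'=M+E_1+E_2$ and fix $|Q'|\le M'$. We may still divide the charge between the rings. We give the middle region the parameters
\begin{equation}
M_1=M+E_1,\qquad Q_1^2=M_1^2-s_1^2+\eta,\qquad s_1=\max(s-k,0),
\end{equation}
with $\eta$ small. Then $\Delta_1=\xi^2-s_1^2+\eta$, where $\xi=x-M_1$. We assume
\begin{equation}\label{D}
D\equiv x'_+-M_1-s_1=\delta-\frac{m_1^2}{a}-\max(k-s,0)>a_2\equiv E_2+\sqrt{E_2^2-m_2^2}.
\end{equation}
Let $N_1$ be the vector $N$ of the middle region, and put $Y_i=-N_1\cdot p_i$. By (\ref{jump}) the radial equations are $m_i^2\dot x^2=Y_i^2-m_i^2\Delta_1$, where
\begin{equation}
Y_1=E_1\xi+c,\qquad 2c=k^2-s^2+s_1^2-\eta,\qquad 2Y_2=\Delta_1-\Delta_{\rm out}+m_2^2 .
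\end{equation}
We choose a collision radius $x_P>x'_+$, let $\eta\to0$, and then let $x_P\to x'_+$.

\medskip\noindent\emph{Outer ring.} Take $\eta=0$ and $x\ge x'_+$. The function
\[
g(\omega)=\omega(\xi+s_1)+m_2^2(\xi-s_1)/\omega
\]
increases for $\omega\ge m_2$, and $g\ge2m_2\sqrt{\Delta_1}$. Both $2Y_2$ and $g(a_2)$ are linear in $x$ with slope $2E_2$. At $x'_+$ we have $2Y_2=g(D)>g(a_2)$. So $2Y_2-g(a_2)$ is a positive constant, and the ring falls from infinity to $x'_+$ without turning. This remains true for small $\eta$.

For the ingoing ring, $p_2^-N_1^+=Y_2+\sqrt{Y_2^2-m_2^2\Delta_1}$. At $\eta=0$ this equals $\omega(\xi+s_1)$, where $\omega$ is the larger root of $g(\omega)=2Y_2$. Hence
\begin{equation}\label{outer}
\frac{p_2^-}{N_1^-}=\frac{\omega}{\xi-s_1},\qquad \omega>a_2,\qquad\omega(x'_+)=D .
\end{equation}

\medskip\noindent\emph{Inner ring.} The quadratic $Y_1^2-m_1^2\Delta_1$ has leading coefficient $k^2$ and discriminant $4m_1^2\{c^2+k^2(\eta-s_1^2)\}$. There are two cases.

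(i) Let $s\le k$, so that $s_1=0$. At $\eta=0$ we have $c\ge0$, and the ring tends to $\xi=0$ in infinite static time. For small $\eta>0$ the quadratic has simple roots, and the ring bounces below $x_P$, as in \cite{NKPJ}. Since $\Delta_1>0$, both $N_1$ and $N_{\rm in}=N_1+p_1$ stay future timelike, so the bounce occurs outside the black hole. We use the outgoing branch, on which $Y_1+m_1\dot x\ge(E_1+k)\xi$ in the limit $\eta\to0$.

(ii) Let $s>k$. At $\eta=0$ we have $c=-ks_1$ and $m_1^2\dot x^2=(k\xi-E_1s_1)^2$. The double root $x_*=M_1+E_1s_1/k$ lies outside the horizon of the middle region. For small $\eta$ the discriminant has the sign of $\eta$. We may suppose $x_P\ne x_*$. If $x_P>x_*$, take $\eta>0$, so that the ring bounces near $x_*$ and returns to $x_P$. If $x_P<x_*$, take $\eta<0$, so that it passes $x_*$ and falls to $x_P$. In both cases $\Delta_1>0$ along the path, and $m_1\dot x\to k\xi-E_1s_1$ at $x_P$.

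Thus in every case, in the limit $\eta\to0$,
\begin{equation}\label{inner}
p_1^+N_1^-=Y_1+m_1\dot x\ge a(\xi-s_1).
\end{equation}
Multiplying (\ref{outer}) and (\ref{inner}) gives $z\ge a\omega>m_1m_2$. As $x_P\to x'_+$, $a\omega$ tends to $aD$.

\medskip\noindent\emph{Timing.} Launch ring 1 inward from any fixed, sufficiently large radius $x_O$, and time ring 2 to meet it at $x_P$. We must check that they do not meet earlier. As $\eta\to0$, ring 1 spends an arbitrarily long static time near $\xi=0$ in case (i), or near $x_*$ in case (ii). Ring 2 needs only a bounded time to fall from $x_O$ to $x_P$. So if ring 1 bounces, it is already inside $x_P$ when ring 2 passes $x_O$.

If $x_P<x_*$, the same delay excludes a meeting outside a small neighborhood of $[x_P,x_*]$. In that neighborhood $z>m_1m_2$ at each radius, which means that ring 2 falls faster than ring 1. So they meet only at $x_P$.

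The collision is visible, since $x_P>x'_+$. We have proved the following.

\begin{result}\label{r3}
Assume (\ref{D}). There are exact solutions with the given $M,Q,Q',m_i,E_i$, in which both rings are launched inward from arbitrarily far away, and whose visible collisions have
\[
\sup E_{CM}^2\ge\Phi(aD).
\]
For $s\ge k$, $\Phi(aD)$ is exactly the right side of (\ref{main}). For $s<k$, it is that expression with $\delta$ replaced by $\delta-(k-s)$.
\end{result}

When $s\ge k$, assumption (\ref{D}) excludes no collision of these rings with $E_{CM}>E_1+E_2$. Indeed, if $D\le a_2$, Result \ref{r2} would give $E_{CM}^2<\Phi(aa_2)\le(E_1+E_2)^2$. So whenever a gain is possible at all, (\ref{main}) gives the exact supremum.

\subsection{Extremal and non-extremal cases:}

Let all masses, energies and charges of the rings be $O(\epsilon)$, with $\epsilon\ll M$. Then $M'^2-Q'^2=s^2+O(M\epsilon)$, so $\delta$ is at most of order $\min(\sqrt{M\epsilon},M\epsilon/s)$. By (\ref{Fz}) and (\ref{zw}),
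\begin{equation}\label{law}
\frac{E_{CM}}{\epsilon}=O\Big(\min\Big\{\Big(\frac M\epsilon\Big)^{1/4},\Big(\frac Ms\Big)^{1/2}\Big\}\Big).
\end{equation}
This order is attained. In Result \ref{r3}, choose $Q'$ so that the outer ring is neutral at $\eta=0$. Then
\begin{equation}\label{Dneutral}
D=E_2+\sqrt{s_1^2+2M_1E_2+E_2^2}-s_1\ge2E_2>a_2 .
\end{equation}
For an extremal black hole the supremum is therefore
\[
E_{CM}^2=a\sqrt{2ME_2}+O(\epsilon^2).
\]
For fixed $s/M>0$, it stays finite as $M\to\infty$, because $D\to E_2x_+/s$. The two regimes meet at $s\sim\sqrt{M\epsilon}$.

\section{Collision of Einstein-frame particles and photons:}

Now let the inner ring be of type E with $m_1>0$. This includes photons with angular momentum, so we cover particle-particle, particle-photon and photon-photon collisions. Such a ring radiates, and we use no explicit solution. Let $Q_1$ be the charge enclosed between the rings, and put
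\begin{equation}
\cE=M'-M+\frac{|Q_1^2-Q^2|+|Q'^2-Q_1^2|}{2x_+}.
\end{equation}
For small rings this is of the order of their energies and charges.

Let $Z$ lie on the inner ring. Following $\Gamma_Z$ outward, and using (\ref{Epos}) at ring 2, we find
\[
\cM_{\rm out}-M+\frac{|Q_1^2-Q^2|}{2x}\le\cE\quad\text{at }Z .
\]
Together with $\cM_{\rm in}\ge M$, $\alpha'>m^2$, (\ref{alg}) and (\ref{Epos}), this gives
\begin{equation}\label{three}
E\le\cE,\qquad\alpha\le2\cE x,\qquad\cM_{\rm in}-M\le\cE .
\end{equation}

We next bound $\sigma$. Normalize $v$ by $\partial_vy=f/2$ on $\Sigma$, which gives the usual advanced time in a static region. Let $T=v(P)-v(O)$ be the duration of the process. The ratio $\partial_vy/f=-\Omega^2/(4\partial_uy)$ does not increase along ingoing rays, by the concavity of $y$. So it is at most $1/2$.

On the outgoing ray that ends at $Z$, causality gives $\sigma=0$ for $v\le v(O)$, and (\ref{dM}) reads $d\cM/dx=\frac12\Delta(d\sigma/dx)^2$. The Cauchy-Schwarz inequality on the rest of this ray yields
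\begin{equation}
\sigma(Z)^2\le2(\cM_{\rm in}-M)\int\frac{\partial_vy}{xf}\,dv\le\frac{\cE T}{x_+}\equiv\sigma_*^2 .
\end{equation}

For type E we have $m_\sigma=-m$, so $m_\sigma\ell_-\sigma=m\,\ell_+\sigma-2m\dot\sigma$. Completing the square in $\ell_+\sigma$ in (\ref{ricc}), we obtain
\begin{equation}\label{riccE}
m\frac{d}{d\tau}\ln(we^{2\sigma})\le E-\frac w2-\frac{m^2}{2w}+\frac{\alpha}{2x}=E-\frac{x_+w}{2x}-\frac{m^2}{2w}.
\end{equation}
By (\ref{three}), the right side is negative whenever $w\ge4\cE$. Also $w(O)\le4\cE$ if $x(O)\ge2x_+$. Integrating from the last instant at which $w\le4\cE$, we get $w(P)\le4\cE e^{4\sigma_*}$. Equations (\ref{Fz}) and (\ref{zw}), with $z\ge m_1m_2$, now give the following.

\begin{result}\label{r4}
Let the inner ring be of type E and start at $x\ge2x_+$ with any velocity. For arbitrary charges, angular momenta and dilaton radiation, every visible collision satisfies either $E_{CM}\le M'-M$ or
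\begin{equation}\label{typeE}
E_{CM}^2<4\,\cE\,\delta\,e^{4\sqrt{\cE T/x_+}}+m_2(m_1+m_2),
\end{equation}
where $m_1,m_2$ are evaluated at the collision.
\end{result}

Einstein-frame energies and masses at $P$ are obtained by multiplying by $e^{2\phi}\le\beta e^{\sigma_*}/(4Gx_+)$.

For a large extremal black hole we even recover the constant $a$ of (\ref{main}). Let $M\to\infty$ with $T=o(M)$. Keep $M'-M$, the ring charges, and the horizon masses $\bar m_i=m_i(x_+,0)$ bounded. Then $\sigma_*\to0$ and $\delta=O(\sqrt M)$. Define $a=E_1+\sqrt{E_1^2-\bar m_1^2}$, where $E_1\ge\bar m_1$ is a fixed upper bound for $E$.

If $x_P\ge M+M^{7/8}$, the reverse triangle inequality and $\Delta_{\rm out}\ge(x_P-M)^2-2\cE x_P$ give
\[
E_{CM}\le\sqrt{\Delta_{\rm in}}-\sqrt{\Delta_{\rm out}}\le\frac{2\cE x_P}{x_P-M}=O(M^{1/8}).
\]
Otherwise, follow the inner ring from the last instant at which $\dot x\le0$. At that instant $w\le m$, by (\ref{inward}). From then on $x\le x_P$, so $x_+/x=1-o(1)$ and $m=\bar m_1+o(1)$. For any fixed $\varepsilon>0$ and large $M$, the right side of (\ref{riccE}) is then negative when $w\ge a+\varepsilon$. Hence $w(P)\le a+o(1)$. In both cases
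\begin{equation}\label{asym}
E_{CM}^2\le a\delta+o(\sqrt M).
\end{equation}
The condition on $T$ leaves ample time for the BSW process. A critically charged test particle reaches $x-M\sim\sqrt M$ in an advanced time of order $\int dy/f\sim\sqrt M$.

\section{Collision of shells near Reissner-Nordstr\"om black hole:}

Consider a four-dimensional metric $h+x^2d\Omega_2^2$ with $G=1$. Put $\Delta=x^2(\nabla x)^2=x^2-2\cM x+\cQ^2$, and define $N$ from $\Delta$ as before. The mass $\cM$ has the same monotonicity \cite{Hayward,Dafermos}. Israel's condition $[\partial_nx]=-m/x$ is again (\ref{jump}). Result \ref{r1} used nothing else, so it holds for spherical shells.

For dust shells in electrovacuum, (\ref{alg}) and the radial equations of section 4.3 are unchanged if the dot means $x\,d/d\tau$. Differentiating
\[
w(x-x_+)+\frac{m_1^2(x-x_-)}{w}=2E_1x+m_1^2-[\cQ^2]
\]
gives (\ref{riccS}) with equality, unless the shell is static, in which case $w$ is constant. So Results \ref{r2} and \ref{r3} hold as well, and $\delta$ is the growth of the horizon radius.

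The family of \cite{KNT} has $m_1=m_2=\mu$, $E_1=E_2=\gamma\mu$, $s=k$, $\eta=0$ and a neutral outer shell. For $\mu\ll M$, their equation (42) gives
\[
E_{CM}^2\simeq\big(\gamma-\sqrt{\gamma^2-1}\big)\,\mu\sqrt{2\gamma\mu M}.
\]
For the same black hole, masses, energies and total charge, (\ref{main}) and (\ref{Dneutral}) show that the true supremum is
\[
E_{CM}^2\simeq\big(\gamma+\sqrt{\gamma^2-1}\big)\,\mu\sqrt{2\gamma\mu M}.
\]
An arbitrarily small transfer of charge to the inner shell makes it bounce, and raises the attainable CME by the factor $\gamma+\sqrt{\gamma^2-1}$. No other division of the charge does better.

\section{Inference:}

With backreaction included, rings of finite energy and charge cannot produce an arbitrarily large visible CME near a given charged MSW black hole. The quantity that limits the CME is the growth $\delta$ of the horizon. Inequality (\ref{gen}) holds for any number of rings and in the presence of radiation. For an inner ring of string-frame dust sent from afar, the limit is (\ref{main}). It is the exact supremum for $M^2-Q^2\ge E_1^2-m_1^2$ whenever a gain is possible. Closer to extremality it is attained up to a shift of $\delta$ by less than $E_1$.

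The contrast between the extremal and non-extremal cases in \cite{SD} is thus replaced by the single law (\ref{law}). The exponent $1/4$ was known for a special family \cite{KNT} and from the hoop conjecture \cite{Hod}. Here it follows from the field equations for all charges and energies, with its optimal coefficient.

Our results assume thin rings and circular symmetry, or spherical symmetry in four dimensions. For radiating rings they are estimates valid for every piecewise smooth solution. We have not constructed such solutions, and we do not claim that (\ref{typeE}) or (\ref{asym}) is attained.

\end{document}
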